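\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ind}{ind}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\sd}{\mathsf d}
\newcommand{\tx}{\tilde x}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Two-Term Minimax Asymptotics\\ for the Critical Choquard Equation on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c_j$ be the $O(k)\times O(\ell)$-invariant cohomological minimax levels of the critical Choquard equation on $\mathbb S^n$, with kernel $|\xi-\tilde\xi|^{-\mu}$ and exponent $p=(2n-\mu)/(n-2)$. Chen and Zhang proved that $c_j\asymp j^{2p/(p-1)}$. We determine the first two terms of $c_j$ for every $0<\mu<n$. We have $c_j=\mathfrak C\nu_j^{2p/(p-1)}$, where $\mathfrak C$ comes from a convex equilibrium problem and $\nu_j-j$ changes its behaviour at $\mu=n-1$. For $\mu<n-1$ it converges to the sum of two phase shifts, one for each singular orbit. For $\mu=n-1$ it is asymptotic to $-\mathfrak B\log j$, and for $\mu>n-1$ to $-\mathfrak Bj^{\mu-n+1}$, with an explicit $\mathfrak B>0$. The assumption $p\ge2$ and isolation of critical points are not needed.
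\end{abstract}

\section{Introduction}

This paper concerns the high minimax levels of the equation
\begin{equation}\label{eq:main}
-\Delta_{\mathbb S^n}v+\frac{n(n-2)}4v=J_\mu(|v|^p)|v|^{p-2}v,\qquad
J_\mu h(\xi)=\int_{\mathbb S^n}\frac{h(\tilde\xi)}{|\xi-\tilde\xi|^\mu}\,d\tilde\xi,
\end{equation}
where
\begin{equation}\label{eq:par}
n\ge3,\qquad0<\mu<n,\qquad p=\frac{2n-\mu}{n-2}.
\end{equation}
We work in the space $H$ of functions in $H^1(\mathbb S^n)$ that are invariant under
\begin{equation}\label{eq:group}
G=O(k)\times O(\ell),\qquad k,\ell\ge2,\qquad k+\ell=n+1.
\end{equation}
Put
\[
\|v\|^2=\int_{\mathbb S^n}\Big(|\nabla v|^2+\frac{n(n-2)}4v^2\Big),\qquad
\mathcal D(v)=\int_{\mathbb S^n}J_\mu(|v|^p)|v|^p .
\]
Let $\ind$ be the $\mathbb Z_2$-cohomological index \cite{FR}, and let $\Gamma_j$ consist of the compact symmetric subsets of the unit sphere of $H$ whose index is at least $j$. The levels in question are
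\[
c_j=\inf_{B\in\Gamma_j}\sup_{w\in B}\frac{p-1}{2p}\,\mathcal D(w)^{-1/(p-1)}.
\]

The symmetry \eqref{eq:group} was introduced by Ding \cite{Ding} for the Yamabe equation, and Almutairi and Gluck \cite{AG} used it to find infinitely many solutions of \eqref{eq:main}. For the general theory of Choquard equations we refer to \cite{MVS}. Chen and Zhang \cite[Theorem~1.1]{CZ} showed that each $c_j$ with $j\ge2$ is the energy of a sign-changing solution, and that
\begin{equation}\label{eq:CZ}
C_1j^{2p/(p-1)}\le c_j\le C_2j^{2p/(p-1)}.
\end{equation}
Leading terms are known for several local minimax problems. Nonlinear spectra in one dimension and the related widths are treated in \cite{BT,LE}, the volume spectrum in \cite{LMN}, and the $p$-Laplacian in \cite{Maz}. Our aim is to replace \eqref{eq:CZ} by an expansion with an exact second term.

We first describe the constants. Set
\[
\alpha=n-\mu,\qquad\vartheta=\frac p{p+2},\qquad
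\hat c=2^\alpha\pi^{n/2}\frac{\Gamma(\alpha/2)}{\Gamma(\mu/2)},
\]
so that convolution with $|z|^{-\mu}$ on $\mathbb R^n$ is $\hat c(-\Delta)^{-\alpha/2}$. Let $Y\ge0$ minimize $\int_0^1Y'^2$ in $H^1_0(0,1)$ subject to $\int_0^1Y^p=1$. By the first integral of its Euler equation, $Y$ is unique, Lipschitz and symmetric about $1/2$. Define
\[
\gamma=\frac1{\|Y'\|_2}=\frac{\sqrt{p/2}\,(1+p/2)^{1/2-1/p}}{\mathrm B(1/p,1/2)},\qquad
\mathcal E=\sum_{r\in\mathbb Z\setminus\{0\}}|2\pi r|^{-\alpha}\Big|\int_0^1Y(s)^pe^{-2\pi\mathrm irs}ds\Big|^2>0.
\]
The $G$-orbits are $\mathbb S^{k-1}(\cos t)\times\mathbb S^{\ell-1}(\sin t)$, with area
\[
\rho(t)=|\mathbb S^{k-1}||\mathbb S^{\ell-1}|\cos^{k-1}t\,\sin^{\ell-1}t .
\]
We regard invariant functions as functions of $t\in(0,\pi/2)$. By Proposition~\ref{prop:u}, there is exactly one positive continuous function $u$ with
\begin{equation}\label{eq:u}
\rho^2u^{1+2/p}J_\mu u=1,\qquad L:=\int_0^{\pi/2}\rho^{-1}u^{-2/p}dt<\infty .
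\end{equation}
It solves the equilibrium problem
\begin{equation}\label{eq:L}
L^{p+1}=\min\Big\{\int_{\mathbb S^n}hJ_\mu h:\ h>0\text{ invariant},\ \int_0^{\pi/2}\rho^{-1}h^{-2/p}dt\le1\Big\}
\end{equation}
up to a constant factor. For $d\in\{k,\ell\}$ put
\[
b_d=\frac{(2\vartheta(d-1)-\alpha)_+}{1+\vartheta},\quad
\eta_d=d-2\vartheta(d-1)-(1-\vartheta)b_d,\quad
\mathfrak g_d=2^\alpha\frac{\Gamma(\frac{b_d+\alpha}2)\Gamma(\frac{d-b_d}2)}{\Gamma(\frac{b_d}2)\Gamma(\frac{d-b_d-\alpha}2)},
\]
with $\mathfrak g_d=0$ when $b_d=0$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:par} and \eqref{eq:group}, and define $\nu_j>0$ by
\[
c_j=\mathfrak C\,\nu_j^{2p/(p-1)},\qquad
\mathfrak C=\frac{p-1}{2p}\big(\gamma^{2p}L^{p+1}\big)^{-1/(p-1)}.
\]
The following expansions hold as $j\to\infty$.
\begin{enumerate}
\item[(a)] If $0<\mu<n-1$, then
\[
\nu_j=j+\sigma_k+\sigma_\ell+o(1).
\]
Here $\sigma_d=\lim_{i\to\infty}(\cN_{d,i}-i)$ exists and is finite, where $\cN_{d,i}$ are the minimax values \eqref{eq:Ndi} of a radial problem in $\mathbb R^d$.
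\item[(b)] If $\mu=n-1$, then
\[
\nu_j=j-(\mathfrak B+o(1))\log j,\qquad
\mathfrak B=\frac{\mathcal E}{2p}\Big(\frac{\mathfrak g_k}{\eta_k}+\frac{\mathfrak g_\ell}{\eta_\ell}\Big)>0.
\]
\item[(c)] If $n-1<\mu<n$, then
\[
\nu_j=j-(\mathfrak B+o(1))j^{1-\alpha},\qquad
\mathfrak B=\frac{\hat c\,\mathcal E}{2pL^{1-\alpha}}\int_0^{\pi/2}\rho^{1+\alpha}u^{2+2\alpha/p}dt\in(0,\infty).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
If $\mu<n-1$, then $c_{j+1}-c_j\sim\frac{2p}{p-1}\mathfrak Cj^{(p+1)/(p-1)}$, so the levels are eventually distinct. If $\mu=4$ and $k,\ell\ge4$, then
\[
c_j=\mathfrak C\Big(j+\frac{n-5}4+o(1)\Big)^4 .
\]
\end{corollary}

\begin{remark}
In (b) and (c), the second term is the self-interaction of the oscillating part of $|v|^p$. In (a), it comes from boundary layers at the singular orbits, and the layer problem is itself nonlocal when $b_d>0$. We do not have a closed formula for $\sigma_d$ in general.
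\end{remark}

We apply the index to compact metric spaces with a free involution, and we need four known facts.
\begin{enumerate}
\item[(i)] The index is monotone under odd maps and subadditive on closed invariant sets, and $\ind\mathbb S^{r-1}=r$.
\item[(ii)] If $h:B\to\mathbb R^r$ is continuous and odd, then $\ind h^{-1}(0)\ge\ind B-r$.
\item[(iii)] If $h:B\times[0,T]\to\mathbb R$ is continuous, even in the first variable, and $h(\cdot,0)<0<h(\cdot,T)$, then $\ind h^{-1}(0)\ge\ind B$.
\item[(iv)] The join of two polyhedra satisfies $\ind(B*B')\ge\ind B+\ind B'$.
\end{enumerate}
For (i) and (ii) see \cite{FR}. Property (iii) is the piercing property \cite[Proposition~2.12]{PAO}. For (iv) see \cite[Theorem~2.4]{DKV} or \cite[Proposition~4.2]{Maz}.

Two devices are taken from \cite[Section~4]{CZ}: a partition adapted to the function for lower bounds, and bumps of variable length for upper bounds. Joins were used for a Weyl law in \cite{Maz}. To reach the second term, we apply these devices in Liouville coordinates determined by $u$. In case (a) we also readjust the equilibrium to each boundary layer.

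Sections~\ref{sec:u} and~\ref{sec:liouville} construct $u$ and estimate the transformed kernel. Section~\ref{sec:bulk} proves (b) and (c). Section~\ref{sec:layer} sets up the boundary layer problem, and Section~\ref{sec:match} proves (a).

\section{The equilibrium density}\label{sec:u}

For $\xi=(\cos t\,\omega,\sin t\,\theta)$ and $\tilde\xi=(\cos s\,\tilde\omega,\sin s\,\tilde\theta)$ we have
\begin{equation}\label{eq:dist}
|\xi-\tilde\xi|^2=4\sin^2\frac{t-s}2+\cos t\cos s\,|\omega-\tilde\omega|^2+\sin t\sin s\,|\theta-\tilde\theta|^2 .
\end{equation}
Let $K_\mu(t,s)$ be the mean of $|\xi-\tilde\xi|^{-\mu}$ over $(\tilde\omega,\tilde\theta)$. Then $J_\mu h(t)=\int K_\mu(t,s)h(s)\rho(s)\,ds$. The operator $J_\mu$ is positive definite \cite[Lemma~7.3]{CZ}. Put $\sd(t)=\min\{t,\pi/2-t\}$.

For $d\in\{k,\ell\}$, the inequalities $d<n$ and $p<2n/(n-2)$ give $2\vartheta(d-1)<d$. If $b_d>0$, then $\eta_d=d-\alpha-2b_d=(n-d)(p-1)/(p+1)$. Thus $\eta_d>0$ in all cases.

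\begin{proposition}\label{prop:u}
Problem \eqref{eq:u} has a unique positive continuous solution, and \eqref{eq:L} holds. Let $V=J_\mu u$. There is $c>0$ such that, as $t\to0$,
\begin{equation}\label{eq:V}
V\sim\begin{cases}c\,t^{-b_\ell},&2\vartheta(\ell-1)\ne\alpha,\\ c\,|\log t|^{1/(1+\vartheta)},&2\vartheta(\ell-1)=\alpha,\end{cases}
\end{equation}
and $\hat c\,t^\alpha u/V\to\mathfrak g_\ell$. The same holds at $\pi/2$ with $k$ in place of $\ell$. Both $u$ and $V$ are smooth in $(0,\pi/2)$, and
\begin{equation}\label{eq:symbol}
\sd^\alpha u\le CV,\qquad|u^{(i)}|\le C_i\sd^{-i}u,\qquad|V^{(i)}|\le C_i\sd^{-i}V .
\end{equation}
\end{proposition}

\begin{proof}
For $t,s\le\pi/3$ put $z=\sin t\,\theta$ and $\tilde z=\sin s\,\tilde\theta$. The ratio of $|\xi-\tilde\xi|^2$ to $|\omega-\tilde\omega|^2+|z-\tilde z|^2$ is bounded above and below, and tends to $1$ as $t,s\to0$. Hence
\begin{equation}\label{eq:reduce}
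\int_{\mathbb S^{k-1}}|\xi-\tilde\xi|^{-\mu}d\tilde\omega\le C_{\alpha'}|z-\tilde z|^{\alpha'-\ell}
\qquad(0<\alpha'\le\alpha,\ \alpha'<\ell).
\end{equation}
If $\alpha<\ell$, the left side is asymptotic, as $t,s\to0$, to the kernel of $\hat c(-\Delta)^{-\alpha/2}$ on $\mathbb R^\ell$.

Let $\mathcal M$ be the set of positive continuous functions $V$ on $(0,\pi/2)$ that satisfy \eqref{eq:V} and its analogue at $\pi/2$, with arbitrary positive constants. It is complete in Thompson's metric $\sup|\log(V_1/V_2)|$ \cite{Th}. Let $V\in\mathcal M$, $u=(\rho^2V)^{-\vartheta}$ and $\alpha_0=2\vartheta(\ell-1)$. There are three cases at $t=0$.

If $\alpha_0<\alpha$, then $u\asymp t^{-\alpha_0}$. By \eqref{eq:reduce} with $\alpha'>\alpha_0$, the potential $J_\mu u$ has a finite positive limit.

If $\alpha_0=\alpha$, then $u\sim c_1t^{-\alpha}|\log t|^{-\vartheta/(1+\vartheta)}$. The region $t\ll s\ll1$ dominates the potential, and
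\[
J_\mu u\sim c_2\int_t^{1/2}|\log s|^{-\vartheta/(1+\vartheta)}\frac{ds}s\sim c_3|\log t|^{1/(1+\vartheta)}.
\]

If $\alpha_0>\alpha$, then $u\sim c_1t^{-\alpha-b_\ell}$ with $\alpha+b_\ell<\ell$. The classical identity $(-\Delta)^{-\alpha/2}|z|^{-\alpha-b_\ell}=\mathfrak g_\ell^{-1}|z|^{-b_\ell}$ and dominated convergence give $J_\mu u\sim\hat c\,\mathfrak g_\ell^{-1}t^\alpha u$.

Thus $V\mapsto J_\mu((\rho^2V)^{-\vartheta})$ maps $\mathcal M$ into itself. It is a contraction with ratio $\vartheta$, because the kernel is positive. For its fixed point, $\rho^{-1}u^{-2/p}=\rho uV$ is asymptotic to a multiple of $t^{\eta_\ell-1}$ times a power of $|\log t|$, and similarly at $\pi/2$. So $L<\infty$. The limit of $t^\alpha u/V$ is read off in each case.

Let $u$ be any solution of \eqref{eq:u}. The measure $\rho uV\,dt$ has mass $L=\int_{\mathbb S^n}uJ_\mu u$. Write $h=u\psi$, and let $\bar\psi$ be the mean of $\psi$ for this measure. The Cauchy--Schwarz and Jensen inequalities give
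\[
\int_{\mathbb S^n}hJ_\mu h\ge L\bar\psi^2,\qquad\int_0^{\pi/2}\rho^{-1}h^{-2/p}dt\ge L\bar\psi^{-2/p},
\]
and the second is strict unless $\psi$ is constant. This proves \eqref{eq:L} and uniqueness.

On the ball of radius $\sd(t)/2$ about $\xi$, the functions $u$ and $V$ are comparable to $u(t)$ and $V(t)$. The contribution of this ball to $V(t)$ gives $\sd^\alpha u\le CV$. Rescale the ball to unit size, and divide $u$ and $V$ by their central values. Then $V$ is a bounded multiple of the Riesz potential of a cutoff of $u$, plus a function whose derivatives are all bounded on a smaller ball. The Riesz potential raises H\"older regularity by at least $\min\{\alpha,1\}/2$, and $u=(\rho^2V)^{-\vartheta}$ is as regular as $V$. Iteration on shrinking balls gives \eqref{eq:symbol}.
\end{proof}

\section{Liouville coordinates and the interaction kernel}\label{sec:liouville}

Let $X>0$ be a large parameter. Constants $C,c>0$ depend only on $n,\mu,k,\ell$, unless a subscript says otherwise. The symbol $o(\cdot)$ refers to $X\to\infty$ with the auxiliary parameters fixed. Define
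\[
x(t)=\frac XL\int_0^t\rho uV\in(0,X),\qquad\delta(x)=\min\{x,X-x\},\qquad\delta_I=\min_I\delta .
\]
By Proposition~\ref{prop:u},
\begin{equation}\label{eq:x}
\dot x\asymp\delta/\sd,\qquad|\ddot x|\le C\dot x/\sd,\qquad t\dot x/x\to\eta_\ell\quad(t\to0).
\end{equation}
To $f\in H$ we attach a function $y$, a \emph{density} $m$ and an \emph{energy} measure $e$ on $(0,X)$:
\[
y=\gamma^{-1}(X\rho\dot x)^{1/2}f,\qquad m=|y|^p,\qquad de=X\Big(f'^2+\frac{n(n-2)}4f^2\Big)\rho\,dt .
\]
Note that $y$ is a constant multiple of $f/u^{1/p}$. For $x=x(t)$ and $\tx=x(s)$ put
\[
P(x,\tx)=P_X(x,\tx)=\frac LX\frac{K_\mu(t,s)}{V(t)V(s)} .
\]
The operator with this kernel is $P\psi=J_\mu(u\psi)/V$. It is symmetric and positive definite, and $P1=1$. Hence it is a contraction on every $L^r(0,X)$. We write $\|\psi\|_P^2=\int\psi P\psi\,dx$. A change of variables gives $\|m\|_P^2=X^{2p+1}\mathcal D(f)/(\gamma^{2p}L^{p+1})$. Therefore, for every $X$,
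\begin{equation}\label{eq:minimax}
\sup_{B\in\Gamma_j}\inf_{f\in B}\|m\|_P^2=X(X/\nu_j)^{2p}.
\end{equation}
Here each $f$ has total energy $X$.

If $y(x_1)=0$ and $x<x_1\le X/2$, then the Cauchy--Schwarz inequality and \eqref{eq:x} give
\begin{equation}\label{eq:end}
y(x)^2\le\gamma^{-2}e([x,x_1])\,\rho\dot x\int_t^{t(x_1)}\rho^{-1}\le Ce([x,x_1])\,x\Big(1+\log\frac{x_1}x\Big).
\end{equation}
The same computation shows that $f\mapsto y$ is continuous from $H$ to $C[0,X]$, with $y(0)=y(X)=0$.

If $y\in H_0^1(I)$ for an interval $I\subset[0,X]$, integration by parts gives
\begin{equation}\label{eq:liouville}
e(I)=\gamma^2\int_I(y'^2+qy^2)\,dx,\qquad
q=\dot x^{-2}\Big(\frac{n(n-2)}4-\frac{\Delta_{\mathbb S^n}u^{1/p}}{u^{1/p}}\Big)=O(\delta^{-2}).
\end{equation}
When $I$ reaches an endpoint, this follows by density from Hardy's inequality $\int|q|y^2\le C\int y'^2$. In particular, $y\mapsto f$ is continuous from $H^1_0(0,X)$ to $H$.

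Suppose that $|I|\le A$, that $\delta_I$ is large in terms of $A$, and that $y=0$ on $\partial I$. Let $\bar m_I$ be the mean of $m$ on $I$. By \eqref{eq:liouville}, Poincar\'e's inequality and the definition of $\gamma$,
\begin{equation}\label{eq:cell}
\gamma^2\int_Iy'^2\le(1+C_A\delta_I^{-2})e(I),\qquad
\bar m_I\le\Big(|I|\gamma^2\int_Iy'^2\Big)^{p/2}.
\end{equation}
Together with \eqref{eq:end}, this shows that, for large $X$ and any position of $I$,
\begin{equation}\label{eq:sup}
|I|\le A,\quad e(I)\le A,\quad y|_{\partial I}=0\qquad\Longrightarrow\qquad m\le C_A\text{ on }I.
\end{equation}

The \emph{bump of amplitude} $z\in\mathbb R$ on $[x_0,x_0+h]$ is $y=z\sqrt h\,Y((x-x_0)/h)$. It satisfies $\gamma^2\int y'^2=z^2$. It depends continuously on $(z,x_0,h)$ in $H_0^1(0,X)$ for $h>0$, and tends to zero with $z$.

Our test functions will have total energy at most $X+Q$. Here $Q$ is the integral of $\gamma^2|q|y^2$ over a collection of bumps with $\sum z^2\le X$, so $Q\le CX$. For $|\Delta|\le X$ we then have $(X+\Delta)(1+Q/X)^p\le X+\Delta+C_*Q$ with a fixed $C_*$. Consequently,
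\begin{equation}\label{eq:normalize}
\|m\|_P^2-C_*Q\ge X+\Delta\quad\Longrightarrow\quad\|f\|^{-2p}\|m\|_P^2\ge X+\Delta .
\end{equation}

Put $\beta=\alpha$ if $\alpha\le1$. Otherwise fix $1<\beta<\min\{\alpha,2\}$. For $\alpha\le1$, let $\Phi$ be the fundamental solution of $(-d^2/dx^2)^{\alpha/2}$, which is a multiple of $|x|^{\alpha-1}$ or of $\log|x|$, and set
\[
\varpi=\hat c\,uV^{-1}\dot x^{-\alpha}.
\]
By \eqref{eq:symbol}, $\varpi\le C\delta^{-\alpha}$ and $|\partial_x\varpi|\le C\varpi/\delta$.

\begin{lemma}\label{lem:kernel}
Let $\delta=\delta(x)$, $\tilde\delta=\delta(\tx)$ and $1\le i+i'\le2$. Then
\begin{equation}\label{eq:kernel}
|\partial_x^i\partial_{\tx}^{i'}P|\le
\begin{cases}C\delta^{-i}\tilde\delta^{-i'}P,&|x-\tx|\ge\delta/8,\\
C\delta^{-\beta}|x-\tx|^{\beta-1-i-i'},&0<|x-\tx|\le\delta/2.\end{cases}
\end{equation}
If $\alpha>1$, then $P$ is continuous and $P\le C/\delta$. If $\alpha\le1$, then, uniformly as $|x-\tx|/\delta\to0$,
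\begin{equation}\label{eq:diag}
\partial_xP=\varpi(x)\Phi'(x-\tx)+o\big(\delta^{-\alpha}|x-\tx|^{\alpha-2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Derivatives of $K_\mu$ of order $r\in\{1,2\}$ are bounded by $CK_{\mu+r}$. If $|x-\tx|\ge\delta/8$, then \eqref{eq:x} gives $|t-s|\ge c\max\{\sd(t),\sd(s)\}$. Since $|\xi-\tilde\xi|\ge c|t-s|$, the first bound follows from \eqref{eq:symbol} and \eqref{eq:x}.

If $|x-\tx|\le\delta/2$, then $|t-s|/\sd\asymp|x-\tx|/\delta$, and the two orbits have comparable radii. Splitting the mean at $|\xi-\tilde\xi|=\sd$ and using \eqref{eq:dist}, we get
\[
K_{\mu+r}\le\frac{K_\mu}{\sd^r}+\frac C\rho\int_{\{z\in\mathbb R^{n-1}:|z|\le\sd\}}\frac{dz}{(|t-s|+|z|)^{\mu+r}}
\le\frac{K_\mu}{\sd^r}+\frac{C\sd^{\alpha-\beta}}\rho|t-s|^{\beta-1-r}.
\]
Moreover,
\[
\frac LX\frac{\sd^{\alpha-1}}{\rho V^2}=\frac{\sd^\alpha u}{V}\frac1{\sd\dot x}\le\frac C\delta .
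\]
This gives the second bound in \eqref{eq:kernel} with an additional term $C\delta^{-r}P$, where $r=i+i'$.

To remove this term, consider the interval of length $\delta/2$ that starts at $x$ and points away from $\tx$. Since $P1=1$, it contains a point where $P(\cdot,\tx)\le2/\delta$. Gronwall's inequality then gives, for all $x\ne\tx$,
\[
P(x,\tx)\le\frac C\delta\Big(1+\int_{\min\{1,|x-\tx|/\delta\}}^1\lambda^{\beta-2}d\lambda\Big).
\]
Hence the additional term is dominated by the stated bound, and is negligible against it as $|x-\tx|/\delta\to0$. For $\alpha>1$ we also obtain $P\le C/\delta$, and $K_\mu$ is continuous because $\mu<n-1$.

Finally, \eqref{eq:dist} gives $\partial_tK_\mu=-\mu\sin(t-s)K_{\mu+2}+O(K_\mu/\sd)$. Let $\alpha\le1$ and $|t-s|/\sd\to0$. Rescale the part $|\xi-\tilde\xi|\le\sd$ of the orbit by $|t-s|$. By dominated convergence, $\rho\,\partial_tK_\mu$ equals, up to $O(\rho K_\mu/\sd)$,
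\[
(1+o(1))\int_{\mathbb R^{n-1}}\partial_t\big((t-s)^2+|z|^2\big)^{-\mu/2}dz=(1+o(1))\,\hat c\,\Phi'(t-s).
\]
In the variable $x$ this is \eqref{eq:diag}.
\end{proof}

A \emph{family of cells} is a finite family of nonoverlapping closed intervals. For $\alpha<1$ put $\Lambda=X^{1-\alpha}$, and for $\alpha=1$ put $\Lambda=\log X$.

\begin{lemma}\label{lem:osc}
Let $A\ge1$, and let $R$ be large in terms of $A$. Consider a family of cells of length at most $A$ in $\{\delta\ge R\}$. Let $\phi$ be supported on these cells, with $|\phi|\le A$ and with mean zero on each cell.
\begin{enumerate}
\item[(a)] $\|\phi\|_P^2\le C_A\int_{\{\delta\ge R\}}\delta^{-\beta}dx$.
\item[(b)] If $\alpha\le1$, then $\|P\phi\|_\infty\le C_AR^{-3\alpha/4}$ and $\|P\phi\|_2^2=o(\Lambda)$, uniformly in $\phi$.
\item[(c)] Let $\alpha\le1$. Call a cell $[x_0,x_0+h]$ \emph{$\eps$-regular} if $|h-1|\le\eps$ and $|\phi(x_0+hs)-Y(s)^p+1|\le\eps$ for $0<s<1$. Take a sequence of such $\phi$ with $A,R$ fixed and $X\to\infty$. Suppose that, for every $\eps>0$, the $\eps$-regular cells cover $(0,X)$ up to a set of measure $O(\Lambda)$. Then
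\[
\|\phi\|_P^2=(2p\mathfrak B+o(1))\Lambda .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The primitive $\int_0^x\phi$ is bounded by $A^2$ and vanishes outside the interiors of the cells. Let $T\ge1$. Integrate by parts in both variables, and use \eqref{eq:kernel} and $2/(\delta\tilde\delta)\le\delta^{-2}+\tilde\delta^{-2}$. The pairs of cells at distance greater than $T$ then contribute to $\|\phi\|_P^2$ at most
\begin{equation}\label{eq:far}
C_A\int_{\{\delta\ge R\}}\big(\delta^{-2}+T^{\beta-2}\delta^{-\beta}\big)dx
\end{equation}
in absolute value. The rest is $\sum_IE_I$, where $E_I=\int_I\phi\,P(\phi\one_{U_I})$ and $U_I$ is the union of the cells within distance $T$ of $I$.

Let $x_0$ be the left endpoint of $I$, and let $\delta_I$ be large in terms of $A+T$. In $E_I$ we may subtract the constant $P(x_0,x_0+1)$ from the kernel. By symmetry it suffices to consider $x<\tx$. Integrate \eqref{eq:kernel} from $(x,\tx)$ to $(x,x+1)$, and then parallel to the diagonal. This gives
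\begin{equation}\label{eq:near}
|P(x,\tx)-P(x_0,x_0+1)|\le C_{A,T}\,\delta_I^{-\beta}|x-\tx|^{\beta/2-1}
\end{equation}
for $x,\tx$ within distance $T+2A$ of $I$. Hence $|E_I|\le C_{A,T}|I|\delta_I^{-\beta}$, and the choice $T=1$ proves (a).

For (b), treat the cells within distance $1$ of $x$ by \eqref{eq:near}, and the others by one integration by parts. This gives $|P\phi|\le C_A(\chi+P\chi)$ with $\chi=\delta^{-3\alpha/4}\one_{\{\delta\ge R/2\}}$. Both claims follow because $P$ is a contraction.

For (c), fix $T\in\mathbb N+\frac12$ and then a small $\eps$. Call an $\eps$-regular cell $I$ \emph{good} if $\delta_I\ge1/\eps$ and the uncovered set has measure at most $\eps$ within distance $T+2A$ of $I$. By Chebyshev's inequality, the complement of the good cells has measure $O(\Lambda)$. The integral of $(1+\delta)^{-\alpha}$ over any such set is $o(\Lambda)$. So this complement is negligible both in $\sum E_I$ and in $\int_{\{\delta\ge1\}}\varpi$.

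Let $\phi_0$ be the $1$-periodic extension of $Y^p-1$. For good cells, as $\eps\to0$, the function $(\phi\one_{U_I})(x_0+\cdot)$ tends in measure to $\phi_0\one_{[-T-1/2,\,T+3/2]}$. Integrating \eqref{eq:diag} along the path used above gives
\[
\delta_I^{\alpha}\Big(P(x,\tx)-P(x_0,x_0+1)-\varpi(x_0)\big(\Phi(x-\tx)-\Phi(1)\big)\Big)\longrightarrow0
\]
for fixed $x-x_0\ne\tx-x_0$. By \eqref{eq:near} and dominated convergence, $\delta_I^\alpha(E_I-\mathcal E_T\int_I\varpi)\to0$ uniformly over good cells as $\eps\to0$, where
\[
\mathcal E_T=\sum_{|r|\le T+1/2}\int_0^1\!\!\int_0^1\Phi(s-\tilde s-r)\phi_0(s)\phi_0(\tilde s)\,ds\,d\tilde s .
\]
As a function of $r\in\mathbb R$, the summand is continuous and $O(|r|^{\alpha-3})$. Its Fourier transform is $|\zeta|^{-\alpha}|\int_0^1\phi_0e^{-\mathrm i\zeta s}ds|^2$, which vanishes at $0$ and is $O(\zeta^{-2})$. Poisson summation gives $\mathcal E_T\to\mathcal E$. We let $X\to\infty$, $\eps\to0$ and $T\to\infty$ in this order, and use \eqref{eq:far}. The result is
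\[
\|\phi\|_P^2=\mathcal E\int_{\{\delta\ge1\}}\varpi\,dx+o(\Lambda).
\]
If $\alpha<1$, then $\varpi\,dx=\hat c(X/L)^{1-\alpha}\rho^{1+\alpha}u^{2+2\alpha/p}dt$, and this is integrable because $\varpi\le C\delta^{-\alpha}$. If $\alpha=1$, then $\varpi\,dx=\hat c\,uV^{-1}dt=(\mathfrak g_\ell+o(1))\,dt/t$ as $t\to0$. By \eqref{eq:x}, the point $x=1$ corresponds to $|\log t|\sim\eta_\ell^{-1}\log X$. The other end is the same with $k$ in place of $\ell$. This proves (c).
\end{proof}

\section{The second term for $\mu\ge n-1$}\label{sec:bulk}

We use the function
\[
\Upsilon(s)=s^{p+1}-(p+1)s+p\qquad(s\ge0),
\]
which is comparable to $(s-1)^2(1+s)^{p-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
For $\alpha=1$ we have $b_d>0$ whenever $d\ge3$, and also when $n=3$, where $p=4$. Hence $\mathfrak B>0$.

\medskip\noindent\textbf{Lower bound.}
Take $X=j$ and $B\in\Gamma_j$. For $f\in B$, divide $[0,X]$ into $j$ cells with $|I|+e(I)=2$. The function $x+e([0,x])$ is strictly increasing and depends continuously and evenly on $f$. Hence the $j-1$ interior nodes are continuous and even in $f$. By (ii), there is $f\in B$ for which $y$ vanishes at all nodes. By \eqref{eq:sup}, $m\le C$.

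Fix a large $R$. On the cells in $\{\delta\ge R\}$ put $\phi=m-\bar m_I$ and $\zeta=(1-\bar m_I)_+$. Elsewhere put $\phi=\zeta=0$. Since $|I|e(I)\le1$, \eqref{eq:cell} gives $\bar m_I\le1+C\delta_I^{-2}$ on these cells. Thus $m-(1-\zeta+\phi)$ is bounded in $L^1$. Let $Z=\int\zeta$. We have $\|\zeta\|_P^2\le\|\zeta\|_2^2\le Z$, so Lemma~\ref{lem:osc}(b) yields
\[
\|m\|_P^2=X-2Z+\|\phi-\zeta\|_P^2+O(1)\le X-\frac Z2+\|\phi\|_P^2+o(\Lambda).
\]

Let $j\to\infty$ with arbitrary sets $B$. Along a subsequence with $Z/\Lambda\to\infty$, Lemma~\ref{lem:osc}(a) shows that the right side is eventually less than $X$. Suppose instead that $Z=O(\Lambda)$. If $\delta_I$ is large and $\zeta$ is small on $I$, then \eqref{eq:cell} forces $|I|$ and $\bar m_I$ to be close to $1$. It also makes the rescaled $y|_I$ almost extremal for $\gamma$. By compactness and the uniqueness of $Y$, this function is uniformly close to $\pm Y$. So the cells that are not $\eps$-regular have total length at most $C_{\eps,R}(1+Z)$, and Lemma~\ref{lem:osc}(c) applies. In both cases
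\[
\|m\|_P^2\le X+(2p\mathfrak B+o(1))\Lambda .
\]
By \eqref{eq:minimax}, $\nu_j\ge j-(\mathfrak B+o(1))\Lambda$.

\medskip\noindent\textbf{Upper bound.}
Take $X=j+2R$. For $z\in\mathbb R^j$ with $|z|^2=j$, divide $[R,X-R]$ into consecutive cells of lengths $h_r=z_r^2$. Place the bump of amplitude $z_r$ on the $r$-th cell. This defines a continuous odd map into $H\setminus\{0\}$, so its normalized image belongs to $\Gamma_j$.

The mean of $m$ on the $r$-th cell is $h_r^p$. Hence $\int m=j+Z$, where now $Z=\sum\Upsilon(h_r)$. Call a cell short if $h_r\le2$. On a long cell, $|y|\le C\min\{h_r,\delta\}$, so this cell contributes at most $Ch_r^2/R\le C\Upsilon(h_r)/R$ to $Q$. The short cells contribute at most $C/R$ in total. Thus $Q\le C(1+Z)/R$.

Put $\phi=m-h_r^p$ on short cells and $\phi=0$ elsewhere, and let $\zeta=m-1-\phi$. Then
\[
\|m\|_P^2\ge X+2(Z-2R)+\|\phi\|_P^2+2\int\zeta P\phi .
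\]
The integral of $\zeta^2$ over the short cells is at most $CZ$. The integral of $|\zeta|$ over their complement is at most $CZ+2R$. For a large fixed $R$, Lemma~\ref{lem:osc}(b) therefore gives
\[
\|m\|_P^2-C_*Q\ge X+Z+\|\phi\|_P^2-o(\Lambda).
\]
The cells with $|h_r-1|>\eps$ have total length at most $C_\eps Z$. So Lemma~\ref{lem:osc}(c) applies along any sequence with $Z=O(\Lambda)$. It follows that $Z+\|\phi\|_P^2\ge(2p\mathfrak B-o(1))\Lambda$, uniformly in $z$. Now \eqref{eq:normalize} and \eqref{eq:minimax} give $\nu_j\le j-(\mathfrak B-o(1))\Lambda$.
\end{proof}

\section{The boundary layer at a singular orbit}\label{sec:layer}

From now on $\alpha>1$. We treat the end $t=0$, whose codimension is $d=\ell$. The other end is obtained by exchanging $k$ and $\ell$.

\begin{lemma}\label{lem:limit}
We have $P_X(x,\tx)\le C/\max\{x,\tx\}$ for $\tx\le X/4$. As $X\to\infty$, the kernels $P_X$ converge locally uniformly on $(0,\infty)^2$ to a kernel $P_\infty$ that is homogeneous of degree $-1$. The operators, extended by zero, converge strongly on $L^2(0,\infty)$. Moreover $P_\infty1\le1$, and $1-P_\infty\one_{(0,1)}$ is positive on $(0,\infty)$ and at least $c$ on $[1,\infty)$. If $b_d=0$, then $P_\infty=0$.
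\end{lemma}

\begin{proof}
For $x\le X/2$, the bound follows from Lemma~\ref{lem:kernel} and symmetry. For $x\ge X/2$, it follows from $|t-s|\ge c$ and $V\ge c$. The kernels are locally equicontinuous by \eqref{eq:kernel}.

Fix $x\ne\tx$, so that $t\asymp s\asymp|t-s|\to0$. Suppose that $b_d>0$. By the proof of Proposition~\ref{prop:u}, $K_\mu(t,s)/(V(t)V(s))$ is asymptotic to a positive homogeneous function of degree $\alpha-d+2b_d=-\eta_d$. Since $x\sim cXt^{\eta_d}$, the limit exists and is positive and homogeneous. If $b_d=0$, then \eqref{eq:reduce} and \eqref{eq:x} give $P_X=O(t^{\alpha'}u/V)$. This tends to zero for $\alpha'>2\vartheta(d-1)$, and for $\alpha'=\alpha$ in the logarithmic case.

Strong convergence holds on $C_c(0,\infty)$ by dominated convergence, and hence on $L^2$. Fatou's lemma gives $P_\infty1\le1$. If $P_\infty\ne0$, then $1-P_\infty\one_{(0,1)}\ge P_\infty\one_{(1,\infty)}>0$. For $x\ge1$ the right side is at least $\int_x^\infty P_\infty(x,\tx)\,d\tx$, which does not depend on $x$.
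\end{proof}

We now prescribe a density on $(0,1)$ and let the density on $(1,\infty)$ adjust to it. Put $\Theta(s)=2(s-1)+p(s^{-2/p}-1)\ge0$. For $0\le m\in L^2(0,1)$, define
\begin{equation}\label{eq:G}
\cG(m)=2\int_0^1m-2-p+\inf_g\Big\{\|g-1\|_{P_\infty}^2+\int_1^\infty\Theta(g)\Big\}.
\end{equation}
The infimum is over $g\in1+L^2(0,\infty)$ with $g=m$ on $(0,1)$ and $g>0$ on $(1,\infty)$.

\begin{lemma}\label{lem:G}
The infimum is attained at a unique $g_m$, and $m\mapsto g_m-1$ is continuous in $L^2$. The function $W_m=1+P_\infty(g_m-1)$ is positive. On $(1,\infty)$ we have $g_m=W_m^{-\vartheta}\in[A^{-1},A]$, where $A$ depends only on an upper bound for $\int m$.

The functionals $\cG$ and
\[
\cH(m)=\cG(m)+p\int_0^1W_mm
\]
are continuous, and $\cH(0)<0$. For $m\ne0$, the function $\lambda\mapsto\cH(\lambda^pm)$ is strictly increasing on $[0,\infty)$ and has a zero. This zero is the maximum point of $-\lambda^2\cG(\lambda^pm)$. Finally,
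\begin{equation}\label{eq:Gbounds}
\cH(m)\le0\quad\Longrightarrow\quad\frac p2\le-\cG(m)\le p+2,\qquad\int_0^1m\le1+\frac p2 .
\end{equation}
\end{lemma}

\begin{proof}
Minimize first under the constraint $A^{-1}\le g\le A$ on $(1,\infty)$. There $\Theta$ is uniformly convex, so the minimizer exists, is unique, and depends continuously on $m$. Its potential is $W=(1-P_\infty1)+P_\infty g$. By Lemma~\ref{lem:limit},
\[
W\ge A^{-1}(1-P_\infty\one_{(0,1)})>0,\qquad c/A\le W\le A+C\int_0^1m\quad\text{on }(1,\infty).
\]
Since $\vartheta<1$, a large $A$ gives $A^{-1}<W^{-\vartheta}<A$ on $(1,\infty)$. The variational inequality then reduces to $g=W^{-\vartheta}$. By convexity, $g$ is the unique minimizer without the constraint, and
\[
\cG(\tilde m)\ge\cG(m)+2\int_0^1W_m(\tilde m-m)\qquad(\tilde m\ge0).
\]
Thus $\cG$ is convex, continuous and strictly increasing, with derivative $2W_m$.

Taking $g=1$ on $(1,\infty)$ gives $\cH(0)=\cG(0)\le-1-p$, while $\cG(m)\ge2\int m-2-p$. The statements about $\lambda$ now follow from convexity and the identity
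\[
\frac d{d\lambda}\big(\lambda^2\cG(\lambda^pm)\big)=2\lambda\cH(\lambda^pm).
\]
If $\cH(m)\le0$, then $\cG(m)+\frac p2(\cG(m)-\cG(0))\le0$. So $\cG(m)\le\frac p{p+2}\cG(0)\le-\frac p2$, and \eqref{eq:Gbounds} follows.
\end{proof}

Let $\Sigma$ be the unit sphere of the Hilbert space of functions $F$ on $(0,1]$ with $F(1)=0$ and squared norm $\int_0^1F'^2s^{d-1}ds$. For $F\in\Sigma$, define $m_F\in C[0,1]$ by
\[
m_F(s^{\eta_d})=\big(\eta_d\gamma^{-2}s^{d+\eta_d-2}F(s)^2\big)^{p/2}.
\]
Let $\lambda_F$ be the zero of $\cH(\lambda^pm_F)$, and set
\begin{equation}\label{eq:Ndi}
\cN(F)=\lambda_F\sqrt{-\cG(\lambda_F^pm_F)/p},\qquad
\cN_{d,i}=\inf_{\substack{B\subset\Sigma\text{ compact, symmetric}\\ \ind B\ge i}}\ \sup_{F\in B}\cN(F).
\end{equation}
The functional $\cN$ is even, positive and continuous.

For $0<a\le X/4$, the \emph{cap} of shape $F$, length $a$ and energy $e_0>0$ is the positive multiple of $F(t/t(a))$ on $0<x\le a$ for which $e([0,a])=e_0$. If $f\in H$ and $y(a)=0$, then the restriction of $f$ to $0<x\le a$ is either zero or a cap. Its shape is continuous in $(f,a)$ and odd in $f$.

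\begin{lemma}\label{lem:cap}
The normalized densities $\hat m(s)=(ae_0)^{-p/2}m(as)$ of all caps form a precompact subset of $C[0,1]$. As $a/X\to0$, we have $\|\hat m-m_F\|_\infty\to0$ uniformly in $F\in\Sigma$. Moreover, $\cN_{d,i}\to\infty$ as $i\to\infty$.
\end{lemma}

\begin{proof}
With $t_a=t(a)$ we have
\[
\frac{y^2}{ae_0}=\frac{\rho(t)\dot x(t)F(t/t_a)^2}{\gamma^2a\,\|F(\cdot/t_a)\|^2}.
\]
By Poincar\'e's inequality, $\|F(\cdot/t_a)\|^2$ is comparable to $\rho(t_a)/t_a$, and is uniformly asymptotic to it as $t_a\to0$. By \eqref{eq:x}, $x(st_a)/a\to s^{\eta_d}$ and $t_a\dot x(st_a)/a\to\eta_ds^{\eta_d-1}$, locally uniformly in $s\in(0,1]$. The set $\Sigma$ is bounded and equicontinuous on compact subsets of $(0,1]$. Near zero, \eqref{eq:end} bounds $\hat m(s)$, and hence $m_F(s)$, by $C(s+s|\log s|)^{p/2}$. The first two claims follow.

By (ii), a subset of $\Sigma$ of index at least $i$ contains some $F_i$ orthogonal to the first $i-1$ vectors of a fixed orthonormal basis. Then $F_i\rightharpoonup0$, so $m_{F_i}\to0$ uniformly. Since $\cH(0)<0$, we get $\lambda_{F_i}\to\infty$. Finally, $\cN(F_i)\ge\lambda_{F_i}/\sqrt2$ by \eqref{eq:Gbounds}.
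\end{proof}

\section{The second term for $\mu<n-1$}\label{sec:match}

The signs $-$ and $+$ refer to the ends $x=0$ and $x=X$. At each end we use the objects of Section~\ref{sec:layer} for the corresponding codimension.

\subsection{The equilibrium between two caps}

Let $m_\pm$ range over fixed compact subsets of $\{\cH\le0\}\subset L^2(0,1)$, and let $0\le a_\pm\le2\sqrt X$. Put
\[
a=a_-+a_+,\qquad\Omega_-=[0,a_-],\qquad\Omega=[a_-,X-a_+],\qquad\Omega_+=[X-a_+,X].
\]
Define $g(x)=g_{m_-}(x/a_-)$ for $x<X/2$ and $g(x)=g_{m_+}((X-x)/a_+)$ for $x>X/2$. When $a_\pm=0$, these rescaled functions, and the rescaled $W_{m_\pm}$ below, are read as $1$. Set
\[
W=Pg,\qquad\psi=W^{-\vartheta},\qquad S(I)=\int_IW^{2/(p+2)}dx=\int_IW\psi\,dx .
\]
For fixed $X$, the functions $g$ and $W$ depend continuously on $(m_\pm,a_\pm)$ in $L^2$. In what follows, the constants $C$ do not depend on the compact sets. The terms $o(\cdot)$ and the meaning of ``$X$ large'' may depend on them.

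\begin{lemma}\label{lem:bg}
For large $X$ we have $C^{-1}\le g,W\le C$ on $\Omega$. Uniformly in the data,
\begin{gather}
\|\psi-g\|_{L^2(\Omega)}^2=o(a),\qquad(S(\Omega)-X)^2=o(aX),\label{eq:bg1}\\
\int_{\Omega_\pm}Wg=a_\pm\int_0^1W_{m_\pm}m_\pm+o(a),\qquad\int_{\Omega_\pm}W=O(a),\label{eq:bg2}\\
(p+2)S(\Omega)+2\int_{\Omega_-\cup\Omega_+}Wg-\|g\|_P^2=(p+1)X+\sum_\pm a_\pm\cG(m_\pm)+o(a).\label{eq:bg3}
\end{gather}
\end{lemma}

\begin{proof}
The bounds for $g$ follow from Lemma~\ref{lem:G}. The upper bound for $W$ follows from Lemma~\ref{lem:limit} and $\int_{\Omega_\pm}g\le Ca_\pm$. Note that $a_-P_X(a_-x,a_-\tx)=P_{X/a_-}(x,\tx)$ and $X/a_-\to\infty$.

Let $a_-\le x\le X/2$. Then $P\one_{\Omega_+}(x)=o(1)$ and $P\one_{\Omega_-}(x)\le Ca_-/x$. For bounded $x/a_-$, Lemma~\ref{lem:limit} gives $P\one_{\Omega_-}(x)\le1-c+o(1)$. The other half is symmetric. Hence $W\ge cP\one_\Omega\ge c'$ on $\Omega$.

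The functions $g_{m_\pm}-1$ and $W_{m_\pm}-1$ lie in compact subsets of $L^2(0,\infty)$. On such sets, strong convergence is uniform, tails are uniformly small, and $\int_0^T|h|=o(\sqrt T)$ uniformly in $h$. Applying $P$ separately to the two halves of $g-1$, we obtain
\[
\int_0^{X/2}|W(x)-W_{m_-}(x/a_-)|^2dx=o(a),
\]
and likewise on the other half. This implies \eqref{eq:bg1}, \eqref{eq:bg2} and
\[
\|g-1\|_P^2=\sum_\pm a_\pm\|g_{m_\pm}-1\|_{P_\infty}^2+o(a).
\]
The function $s\mapsto2Ws+ps^{-2/p}$ has its minimum $(p+2)W^{2/(p+2)}$ at $s=\psi$. By \eqref{eq:bg1}, the left side of \eqref{eq:bg3} therefore equals, up to $o(a)$,
\[
\|g\|_P^2+p\int_\Omega g^{-2/p}=(p+1)X+\|g-1\|_P^2+\int_\Omega\Theta(g)+\int_{\Omega_-\cup\Omega_+}(2g-2-p).
\]
Comparison with \eqref{eq:G} completes the proof.
\end{proof}

\begin{lemma}\label{lem:weighted}
Let $R$ be large in terms of $A$, and consider a family of cells of length at most $A$ in $\Omega\cap\{\delta\ge R\}$. There are numbers $\eps_I\ge(\operatorname{osc}_IW)^2+\delta_I^{-2}$ with
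\[
\max_I\eps_I+\sum_I|I|\eps_I\le C_AR^{1-\beta}
\]
and with the following properties. If $y=0$ on $\partial I$, then
\begin{equation}\label{eq:wup}
\int_IWm\le(1+C_A\eps_I)\,e(I)^{p/2}S(I)^{1+p/2}.
\end{equation}
If $y$ is the bump of amplitude $z$ on $I$, then
\begin{equation}\label{eq:wlow}
\int_IWm\ge(1-C_A\eps_I)\,|z|^pS(I)^{1+p/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega_1(I)=\operatorname{osc}_IW$. Let $\omega_2(I)\le\omega_1(I)$ be the uniform distance on $I$ between $W$ and its affine interpolant at the endpoints. We estimate the corresponding quantities for $P(\cdot,\tx)$ by \eqref{eq:kernel}, using only the integrable first derivative when $\tx$ is within distance $1$ of $I$. Integration against $g$ gives, for every $x\in I$ and $r=1,2$,
\[
\omega_r(I)\le C_A\delta^{-r}+C_A\delta^{-\beta}\int_{|x-\tx|\le\delta/4}(1+|x-\tx|)^{\beta-1-r}g(\tx)\,d\tx .
\]
We have $\int_0^Tg\le CT$ for $a_-\le T\le3X/4$, and similarly at the other end. Hence $\omega_1(I)\le C_A\delta_I^{1-\beta}$. Integrate the displayed bound over the points of the cells with $T\le\delta\le2T$. The result is at most $C_A$ for $r=1$, and at most $C_AT^{1-\beta}$ for $r=2$. Summing over $T=R,2R,4R,\dots$ shows that $\eps_I=\omega_1(I)^2+\omega_2(I)+\delta_I^{-2}$ satisfies the stated bound.

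There is a positive affine function $\mathfrak a$ with $W=(1+O(\eps_I))\mathfrak a^{-p-2}$ on $I$. Substitute $y=\mathfrak a\hat y$ and $d\hat x=\mathfrak a^{-2}dx$. This preserves the Dirichlet integral, since $\mathfrak a''=0$ and $y=0$ on $\partial I$. Therefore
\[
\int_I\mathfrak a^{-p-2}|y|^pdx=\int|\hat y|^pd\hat x\le\Big(\gamma^2\int_Iy'^2\Big)^{p/2}\Big(\int_I\mathfrak a^{-2}\Big)^{1+p/2}.
\]
With \eqref{eq:cell} this gives \eqref{eq:wup}. A bump is symmetric about the midpoint of $I$, so for a bump $\int_IWm=(1+O(\omega_2(I)))|z|^p|I|^{p/2}\int_IW$. H\"older's inequality gives $|I|^{p/2}\int_IW\ge S(I)^{1+p/2}$, which proves \eqref{eq:wlow}.
\end{proof}

\subsection{Matching bounds}

Fix large integers $i_\pm$, and put
\[
\cN_-=\cN_{\ell,i_-},\quad\cN_+=\cN_{k,i_+},\quad R=\min_\pm\cN_\pm^{1/2},\quad M=j-i_--i_+,\quad X=M+\cN_-+\cN_+ .
\]
We let $j\to\infty$. The constants $C$ do not depend on $i_\pm$. We write $\mathcal R$ for any quantity of the form
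\[
CR^{1-\beta}+CR\sum_\pm\one_{\{a_\pm<R\}}+o(1).
\]

\begin{proposition}\label{prop:lower}
We have $\nu_j\ge X-CR^{1-\beta}-o(1)$.
\end{proposition}

\begin{proof}
Let $B\in\Gamma_j$. All estimates below are uniform in $B$.

\medskip\noindent\textbf{Choice of the caps.}
For $f\in B$ and $T\ge0$, define $a_-$ by $a_-+e([0,a_-])=\min\{T,6\cN_-\}$. Put $e_-=e([0,a_-])$ and $m_-(s)=m(a_-s)$. The function
\[
\cH(m_-)+(T-6\cN_-)_+
\]
is continuous, and even in $f$. It is negative for $T=0$. It is positive for large $T$, because $\cH\ge-p-2$. By (iii), its zero set has index at least $j$. On this set we repeat the construction at the other end. We then impose $y(a_-)=y(X-a_+)=0$. By (ii), we obtain a compact space of index at least $j-2$ on which
\begin{equation}\label{eq:alt}
a_\pm>0,\qquad\cH(m_\pm)\le0,\qquad a_\pm+e_\pm\le6\cN_\pm .
\end{equation}
At each end, at least one of the last two inequalities is an equality. By Lemma~\ref{lem:cap}, the $m_\pm$ lie in compact sets that do not depend on $j$ or $B$. So Lemma~\ref{lem:bg} applies, with $a=O(1)$ and $g=m$ on $\Omega_\pm$.

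\medskip\noindent\textbf{Choice of the function.}
Divide $\Omega$ into $M$ cells with a common value of $S(I)+e(I)$. This value is $2\tau$, where
\[
\tau=\frac{S(\Omega)+X-e_--e_+}{2M}=1+o(X^{-1/2})
\]
by \eqref{eq:bg1}. The nodes are continuous and even. Requiring $y$ to vanish at the $M-1$ interior nodes leaves a compact space of index at least $i_-+i_+-1$.

For each sign, consider the open subset on which $f|_{\Omega_\pm}$ is a cap whose shape satisfies $\cN(F_\pm)<\cN_\pm$. Its compact symmetric subsets have index at most $i_\pm-1$, by (i) and \eqref{eq:Ndi}. If the two open sets covered the space, we could shrink them to a closed symmetric cover and contradict subadditivity. We may therefore fix a point such that, at each end, either $f|_{\Omega_\pm}=0$ or $\cN(F_\pm)\ge\cN_\pm$.

\medskip\noindent\textbf{The estimate between the caps.}
The cells have bounded length and energy, so $m\le C$ on $\Omega$ by \eqref{eq:sup}. The cells that meet $\{\delta<R\}$ have total length at most $\mathcal R$. On them put $\phi=\zeta=0$. On every other cell put $\phi=m-\bar m_I$, and define the constant $\zeta$ by
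\[
\int_IWm=(\tau^p-\zeta)S(I).
\]
Since $e(I)S(I)\le\tau^2$, \eqref{eq:wup} gives $-C\eps_I\le\zeta\le\tau^p$. With $Z=\int_\Omega\zeta_+W\psi$, we obtain
\begin{equation}\label{eq:lin}
\int_\Omega Wm\le\tau^pS(\Omega)-Z+\mathcal R .
\end{equation}
On the cells in $\{\delta\ge R\}$ we also have $\bar m_I=(\tau^p-\zeta)\psi+O(\operatorname{osc}_IW)$. By \eqref{eq:bg1}, Lemma~\ref{lem:weighted} and $X(\tau-1)^2=o(1)$, it follows that
\[
m-g=-\zeta_+\min\{g,\psi\}+\phi+\varrho\quad\text{on }\Omega,\qquad\|\varrho\|_2^2\le\mathcal R .
\]
Lemma~\ref{lem:osc}(a) gives $\|\phi\|_P^2\le CR^{1-\beta}$. Since $\zeta_+\min\{g,\psi\}\le\tau^pg$, we have $\|\zeta_+\min\{g,\psi\}\|_P^2\le\tau^pZ$. Hence $\|m-g\|_P^2\le2Z+\mathcal R$.

Insert this and \eqref{eq:lin} into the identity
\begin{equation}\label{eq:dual}
\|m\|_P^2=2\int Wm-\|g\|_P^2+\|m-g\|_P^2 .
\end{equation}
The terms in $Z$ cancel. Moreover,
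\[
2\tau^pS(\Omega)=2S(\Omega)+2pM(\tau-1)+o(1)=(p+2)S(\Omega)+p(X-e_--e_+-2M)+o(1).
\]
By \eqref{eq:bg3} we conclude that
\begin{equation}\label{eq:brackets}
\|m\|_P^2\le X+\sum_\pm\big[a_\pm\cG(m_\pm)-pe_\pm+2p\cN_\pm\big]+\mathcal R .
\end{equation}

\medskip\noindent\textbf{The contribution of a cap.}
Suppose first that $a_-+e_-=6\cN_-$. By \eqref{eq:Gbounds}, the corresponding bracket is at most $-p\cN_-\le-R^2$. For large $i_\pm$, it absorbs the term $CR\one_{\{a_-<R\}}$.

Otherwise $\cH(m_-)=0$. Then $m_-\ne0$, and so $\cN(F_-)\ge\cN_-$. Choose $\lambda\le\lambda_{F_-}$ with $-\lambda^2\cG(\lambda^pm_{F_-})=p\cN_-^2$. By \eqref{eq:Gbounds}, $\lambda^2\le2\cN_-^2$. Write $m_-=(a_-e_-)^{p/2}\hat m$. The maximum property in Lemma~\ref{lem:G}, together with Lemma~\ref{lem:cap}, gives
\[
-a_-e_-\cG(m_-)\ge-\lambda^2\cG(\lambda^p\hat m)=p\cN_-^2-o(1).
\]
By the arithmetic--geometric mean inequality, the bracket is at most $o(1)$. By \eqref{eq:Gbounds} and \eqref{eq:alt} we also get $a_-\ge c\cN_->R$, so the term $CR\one_{\{a_-<R\}}$ is absent.

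The other end is treated in the same way. Thus \eqref{eq:brackets} gives $\|m\|_P^2\le X+CR^{1-\beta}+o(1)$, and \eqref{eq:minimax} completes the proof.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\nu_j\le X+CR^{1-\beta}+o(1)$.
\end{proposition}

\begin{proof}
Choose compact symmetric sets of shapes $B_\pm$ with $\ind B_\pm\ge i_\pm$ and $\cN<\cN_\pm+R^{1-\beta}$ on $B_\pm$. After projecting to a finite-dimensional sphere and passing to a small neighbourhood there, we may assume that they are polyhedra. By (iv), the join $B_-*\mathbb S^{M-1}*B_+$ has index at least $j$. We describe its points by
\[
F_\pm\in B_\pm,\qquad e_\pm\ge0,\qquad z\in\mathbb R^M,\qquad e_-+e_++|z|^2=X,
\]
where $F_\pm$ is forgotten when $e_\pm=0$.

For such a point set
\[
m_\pm=\lambda_{F_\pm}^pm_{F_\pm},\qquad a_\pm=\frac p{-\cG(m_\pm)}\min\{e_\pm,\sqrt X\}.
\]
The fraction lies in $[1/3,2]$ by \eqref{eq:Gbounds}. Construct $g$, $W$ and $S$ from these data. On $\Omega_\pm$ place the cap of shape $F_\pm$ and energy $e_\pm$. Divide $\Omega$ into consecutive cells $I_r$ with
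\[
S(I_r)=\tau z_r^2,\qquad\tau=S(\Omega)/|z|^2,
\]
and place the bump of amplitude $z_r$ on $I_r$. If $z=0$, put $y=0$ on $\Omega$. A piece tends to zero in $H$ when its parameter $e_\pm$ or $z_r$ does. So we obtain a continuous odd map from the join to $H\setminus\{0\}$, with total energy at most $X+Q$. By \eqref{eq:minimax} and \eqref{eq:normalize}, it suffices to prove that
\begin{equation}\label{eq:goal}
\|m\|_P^2-C_*Q\ge X-CR^{1-\beta}-o(1)
\end{equation}
uniformly on the join.

If some $e_\pm\ge\sqrt X$, Lemma~\ref{lem:cap} gives $\int m\ge c_1X^{(p+1)/2}$, with $c_1>0$ depending on $B_\pm$. Then $\|m\|_P^2\ge X^{-1}(\int m)^2\ge c_1^2X^p$. Since $p>1$ and $Q\le CX$, \eqref{eq:goal} follows. Assume now that both $e_\pm\le\sqrt X$. Then $\tau\to1$ by \eqref{eq:bg1}.

\medskip\noindent\textbf{The bumps.}
We claim that
\begin{equation}\label{eq:bumps}
2\int_\Omega Wm-C_*Q\ge2\tau^{1+p/2}\sum_{r=1}^M\big((p+1)z_r^2-p\big)-\mathcal R .
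\end{equation}
We have $|I_r|\asymp z_r^2$ and $\int_{I_r}Wm\ge c|z_r|^{2p+2}$, and $I_r$ contributes at most $Cz_r^2$ to $Q$. Hence there is a constant $A$ such that each cell with $z_r^2\ge A$ satisfies the corresponding inequality with no error. For cells in $\{\delta\ge R\}$ with $z_r^2<A$, we use \eqref{eq:wlow} and $\Upsilon(z_r^2)\ge0$. The error, including the contribution to $Q$, is at most $C|I_r|\eps_{I_r}$. The remaining cells have $\sum z_r^2\le CR\sum_\pm\one_{\{a_\pm<R\}}$. This proves \eqref{eq:bumps}.

The sum in \eqref{eq:bumps} equals $|z|^2+p(|z|^2-M)$, which is positive. Since $2\tau^{1+p/2}\ge2+(p+2)(\tau-1)$, we obtain
\begin{equation}\label{eq:bumps2}
2\int_\Omega Wm-C_*Q\ge(p+2)S(\Omega)+p(X-e_--e_+-2M)-\mathcal R-o(e_-+e_+).
\end{equation}

\medskip\noindent\textbf{The caps.}
Put $s_\pm=e_\pm/\cN(F_\pm)$. Then $a_\pm e_\pm=\lambda_{F_\pm}^2s_\pm^2$, so Lemma~\ref{lem:cap} gives $m=s_\pm^p(g+o(1))$ on $\Omega_\pm$. We have $a_\pm\cG(m_\pm)=-pe_\pm$. Since $\cH(m_\pm)=0$, also $a_\pm\int_0^1W_{m_\pm}m_\pm=e_\pm$. By \eqref{eq:bg2},
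\[
\int_{\Omega_\pm}Wg=e_\pm+o(a),\qquad\int_{\Omega_\pm}Wm=s_\pm^p\big(e_\pm+o(a)\big).
\]
Drop the last term of \eqref{eq:dual}, and use \eqref{eq:bumps2} and \eqref{eq:bg3}. This gives
\[
\|m\|_P^2-C_*Q\ge X+\sum_\pm\big[2e_\pm s_\pm^p-2(p+1)e_\pm+2p\cN_\pm\big]-\mathcal R-o\big(1+s_-^{p+1}+s_+^{p+1}\big).
\]
Each bracket equals
\[
2\cN(F_\pm)\Upsilon(s_\pm)+2p\big(\cN_\pm-\cN(F_\pm)\big)\ge2\cN(F_\pm)\Upsilon(s_\pm)-2pR^{1-\beta}.
\]
Since $\cN$ has a positive minimum on $B_\pm$, the term with $\Upsilon$ absorbs $o(s_\pm^{p+1})$ up to $o(1)$. If $a_\pm<R$, then $e_\pm\le3R$ and $s_\pm$ is bounded independently of $j$. In that case the bracket is at least $2pR^2-6(p+1)R$, which absorbs the term $CR$ in $\mathcal R$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Propositions~\ref{prop:lower} and~\ref{prop:upper}, for all large $i_\pm$,
\[
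\limsup_{j\to\infty}\big|\nu_j-j-(\cN_{\ell,i_-}-i_-)-(\cN_{k,i_+}-i_+)\big|\le CR^{1-\beta}.
\]
By Lemma~\ref{lem:cap}, the right side tends to zero as $i_-$ and $i_+$ tend to infinity independently. Hence $\nu_j-j$ is a Cauchy sequence, and $(\cN_{\ell,i_-}-i_-)+(\cN_{k,i_+}-i_+)$ tends to the same limit. Varying one index at a time shows that each of the two summands is Cauchy as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (a) gives $\nu_{j+1}-\nu_j\to1$, and the first claim follows. Let $\mu=4$ and $k,\ell\ge4$. Then $p=2$, $\gamma=1/\pi$, $b_d=0$ and $\eta_d=1$. Since $P_\infty=0$, we have $\cG(m)=2\int m-4$ and $\cH(m)=4\int m-4$. Therefore
\[
\cN(F)=\frac1\pi\Big(\int_0^1F^2s^{d-1}ds\Big)^{-1/2}.
\]
By (i) and (ii), $(\pi\cN_{d,i})^2$ is the $i$-th radial Dirichlet eigenvalue of the unit ball of $\mathbb R^d$. So $\pi\cN_{d,i}$ is the $i$-th positive zero of the Bessel function of order $d/2-1$. McMahon's expansion \cite[\S10.21(vi)]{DLMF} gives $\sigma_d=(d-3)/4$, and hence $\sigma_k+\sigma_\ell=(n-5)/4$.
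\end{proof}

\end{document}
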